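# A Tight 2-Approximation for Colorful $k$-Center

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic 2-approximation for colorful $k$-center with $c$ colors in any metric space. It runs in time $n^{O(c)}$, opens at most $k$ centers, and meets every coverage requirement. The best previous ratio was 3, in time $n^{O(c^2)}$. The ratio 2 is optimal unless P = NP, and the exponent $O(c)$ is optimal under the Exponential Time Hypothesis. We also obtain optimal ratios for the supplier and lottery versions. The main new ingredient is a local search with a barrier potential. It shows that every fractional solution either can be rounded or is within $O(c)$ units of mass of a structure that dynamic programming can handle.

## 1. Introduction

An instance of *colorful $k$-center* consists of an $n$-point metric space $(V,d)$, an integer $k$, color classes $V_1,\dots,V_c\subseteq V$, and requirements $t_i\le |V_i|$. A *solution of radius $\rho$* is a set of at most $k$ centers in $V$ such that, for every $i$, at least $t_i$ points of $V_i$ are within distance $\rho$ of a center. The goal is to minimize $\rho$. We allow the classes to overlap.

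We also consider two variants.

- In *colorful $k$-supplier*, centers must be chosen from a given set of facilities, and $V$ is the set of clients. Here $n$ counts both clients and facilities.
- In the *lottery version* of either problem [2, 9], each $v\in V$ also has a rational demand $\pi_v\in[0,1]$. One must output a distribution over solutions of radius $\rho$ under which each $v$ is within distance $\rho$ of a center with probability at least $\pi_v$.

### Previous results

Bandyapadhyay, Inamdar, Pai and Varadarajan [1] introduced colorful $k$-center. For constant $c$, they gave a randomized $(17+\varepsilon)$-approximation in the Euclidean plane. In general metrics they obtained ratio 2 using $k+c-1$ centers.

Anegg, Angelidakis, Kurpisz and Zenklusen [2] gave a 4-approximation in general metrics in time $n^{O(c)}$. Independently, Jia, Sheth and Svensson [3] gave a 3-approximation in time $n^{O(c^2)}$. To our knowledge, 3 has remained the best ratio, even for two colors.

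The known hardness threshold is 2, inherited from $k$-center [11]. It was known to be attainable for one color [5, 9]. Both [2] and [3] pose closing the gap between 2 and 3 as an open problem.

For the lottery version, [2] gives ratio 4 for centers and ratio 5 for suppliers. For one color, Harris, Pensyl, Srinivasan and Trinh [9] had obtained ratio 2 for centers, but lost a factor $1-\varepsilon$ in both the coverage and the probabilities.

### New results

**Theorem 1.** Colorful $k$-center has a deterministic 2-approximation running in time $n^{O(c)}$, in every metric space.

**Theorem 2.** There are deterministic algorithms with the following ratios, running in time $\mathrm{poly}(L)\,n^{O(c)}$, where $L$ is the input length:

- ratio 2 for the lottery version of colorful $k$-center;
- ratio 3 for colorful $k$-supplier and for its lottery version.

None of these algorithms violates any constraint. The ratios are optimal in general metrics unless P = NP, because the problems contain $k$-center [11] and $k$-supplier [10], respectively. The constant in our exponent is large and has not been optimized, but the linear dependence on $c$ is necessary.

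**Proposition 3.** Assume the Exponential Time Hypothesis (ETH). There is $\varepsilon>0$ such that, for every sufficiently large $c$ and every constant $\alpha\ge1$, colorful $k$-center with $c$ colors has no deterministic $\alpha$-approximation running in time $O(n^{\varepsilon c})$. This holds even on the real line.

### Approach and credit

The LP rounding of [1] loses only $O(c)$ centers. To round a fractional solution $x$, it therefore suffices to save that many centers first. We try to do this by local search. A barrier function protects the coverage requirements, and its gradient assigns a price to each color. Every move lowers a potential in proportion to the amount by which it changes $x$.

If the search fails to save enough centers, it has changed only $O(c)$ units of mass. Moreover, the balls that remain form groups with no intersections between different groups. Dynamic programming can then handle all integral solutions close to this structure. It yields either a 2-approximation or a valid inequality that $x$ violates.

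The local search (Section 4) is the new ingredient. The surrounding steps use known ideas:

- The rounding in Lemma 5 is from [1], which builds on [5, 9].
- Our *stars* are the *flowers* of [3].
- Saving a center by merging nearby optimal balls appears in [1, 3].
- Round-or-cut is due to Carr et al. [4] and was applied to center problems by Chakrabarty and Negahbani [6].
- Combining round-or-cut with enumeration and dynamic programming, and treating lotteries by duality, follows [2].

## 2. A hypergraph formulation

Put $h=c+1$. A *hypergraph instance* consists of:

- a set $V$ of points and a family $\mathcal E$ of nonempty subsets of $V$, called *edges*;
- a weight vector $w(v)=(w_0(v),\dots,w_c(v))$ for each point, with $w_0(v)\in\mathbb Q_{\ge0}$ and $w_1(v),\dots,w_c(v)\in\{0,1\}$;
- a target $t\in\mathbb Q^h$ and an integer budget $k\ge0$.

Coordinate 0 is needed only for lotteries. Inequalities between vectors are coordinatewise. We write $w(X)=\sum_{v\in X}w(v)$, and use the same notation for other sums.

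Let $\delta(v)$ be the set of edges containing $v$. The *star* of $v$ is $N(v)=\bigcup_{e\in\delta(v)}e$. For $S\subseteq V$, put $N(S)=\bigcup_{v\in S}N(v)$.

- A *cover* is a family $O$ of at most $k$ edges with $w(\bigcup_{e\in O}e)\ge t$.
- A *disjoint cover* is a cover whose edges are pairwise disjoint.
- A *star solution* is a set $S$ of at most $k$ points with $w(N(S))\ge t$.

**Theorem 4.** There is a deterministic algorithm that, given a hypergraph instance of encoding length $L$, either returns a star solution or correctly reports that no cover exists. Its running time is $\mathrm{poly}(L)\,(|V|+|\mathcal E|+1)^{O(h)}$.

We prove Theorem 4 in Sections 2–5 and deduce Theorems 1 and 2 in Section 6.

We use the following reduction repeatedly. Suppose $|S_0|\le r\le k$ and $X\subseteq N(S_0)$. The *residual instance* for $(X,r)$ has the same points and edges, with the weights on $X$ set to zero, target $t-w(X)$, and budget $k-r$. If $S$ is a star solution of the residual instance, then $S\cup S_0$ is a star solution of the original instance.

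**Lemma 5 (essentially [1]).** Suppose the linear program
$$
\min\Big\{x(\mathcal E):\ x\ge0,\quad 0\le z_v\le\min\{1,x(\delta(v))\}\ \ (v\in V),\quad \sum_v z_vw(v)\ge t\Big\}\tag{1}
$$
has value at most $k-h$. Then a star solution can be found in polynomial time.

*Proof.* Compute an optimal $(x,z)$ and let $A=\{v:z_v>0\}$. While $A$ is nonempty, choose a pivot $q\in A$ maximizing $z_q$, put $C_q=N(q)\cap A$, and delete $C_q$ from $A$. Since $z_q>0$, the point $q$ lies in some edge, so $q\in C_q$.

The sets $C_q$ are disjoint, and no edge contains two pivots. Hence
$$
\sum_q z_q\le x(\mathcal E)\le k-h,
\qquad
\sum_q z_q\,w(C_q)\ge\sum_v z_vw(v)\ge t .
$$
Take an optimal vertex $y$ of
$$\min\Big\{\sum_q y_q:\ \sum_q y_q\,w(C_q)\ge t,\ 0\le y\le1\Big\}.$$
Its value is at most $k-h$. It has at most $h$ fractional coordinates, because there are only $h$ constraints besides the bounds. Thus $\{q:y_q>0\}$ is a star solution. ∎

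## 3. Templates

A *template* $T$ is a partition
$$
\mathcal E=\mathcal D_1\sqcup\dots\sqcup\mathcal D_r\sqcup\mathcal F\sqcup\mathcal R,
$$
together with points $q_1,\dots,q_r$ such that $\emptyset\ne\mathcal D_j\subseteq\delta(q_j)$. Edges in $\mathcal F$ are *active*, and edges in $\mathcal R$ are *discarded*.

The template is *clean* if the relation $e\cap f\neq\emptyset$ is transitive on $\mathcal F$. In that case $\mathcal F$ splits into classes such that two active edges intersect exactly when they belong to the same class.

The *deviation* of $x\in\mathbb R^{\mathcal E}$ from $T$ is the affine function
$$
\operatorname{dev}_T(x)=\sum_{j=1}^r\big(1-x(\mathcal D_j)\big)+x(\mathcal R).
$$
We write $\mathbf 1_O$ for the incidence vector of $O$.

**Lemma 6.** Given a clean template $T$ and an integer $K\ge0$, one can either find a star solution or certify that every disjoint cover $O$ satisfies $\operatorname{dev}_T(\mathbf 1_O)\ge K+1$. The running time is $\mathrm{poly}(L)\,(|\mathcal E|+1)^K(|V|+1)^c$.

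*Proof.* Enumerate all $J\subseteq\{1,\dots,r\}$ and $O_0\subseteq\mathcal R$ with $|J|+|O_0|\le K$. Let $S_0$ consist of the points $q_j$ with $j\notin J$, together with one point from each edge of $O_0$. If $|S_0|\le k$, look for a family $O_1\subseteq\mathcal F$, with at most one edge from each class, such that
$$
|O_1|\le k-|S_0|,
\qquad
\sum_{e\in O_1}w\big(e\setminus N(S_0)\big)\ge t-w\big(N(S_0)\big).\tag{2}
$$

This is done by dynamic programming over the classes. A state records the number of edges chosen and their total weights in coordinates $1,\dots,c$. These totals lie in $\{0,\dots,|V|\}$, because edges from different classes are disjoint. For each state we keep a choice with maximum total weight in coordinate 0.

If such an $O_1$ is found, add one point from each of its edges to $S_0$. The edges of $O_1$ are disjoint, so (2) shows that the result is a star solution.

It remains to show that the search succeeds whenever some disjoint cover $O$ has $\operatorname{dev}_T(\mathbf 1_O)\le K$. By disjointness, $O$ contains at most one edge from each $\mathcal D_j$ and at most one from each class of $\mathcal F$. Take
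$$J=\{j:O\cap\mathcal D_j=\emptyset\},\qquad O_0=O\cap\mathcal R.$$
Then $|J|+|O_0|=\operatorname{dev}_T(\mathbf 1_O)\le K$. For this choice, $|S_0|\le|O\setminus\mathcal F|$, and $N(S_0)$ contains every edge of $O\setminus\mathcal F$. Therefore $O_1=O\cap\mathcal F$ satisfies (2). ∎

## 4. The local search

The incidence vector of every disjoint cover lies in the polytope
$$
P_0=\Big\{x\in\mathbb R_{\ge0}^{\mathcal E}:\ x(\delta(v))\le1\ \ (v\in V),\quad x(\mathcal E)\le k,\quad\sum_e x_ew(e)\ge t\Big\}.
$$
Edges are nonempty, so $x_e\le 1$ on $P_0$. Set
$$
\Lambda=500,\qquad K=101(\Lambda+1)h .
$$

**Lemma 7.** Given a rational $x\in P_0$, one can find in polynomial time either a star solution or a clean template $T$ with $\operatorname{dev}_T(x)\le K$.

The rest of this section proves Lemma 7. The vector $x$ stays fixed throughout, and only the template changes.

### 4.1 Two operations

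We start with $r=0$, $\mathcal F=\mathcal E$ and $\mathcal R=\emptyset$. For the current template, let $C$ be the union of all edges in $\mathcal D_1,\dots,\mathcal D_r$. Thus $C\subseteq N(\{q_1,\dots,q_r\})$. For every $v\in V$, including points of $C$, define
$$
z_v=x(\delta(v)\cap\mathcal F),\qquad s_v=1-z_v\in[0,1].
$$
Define the *size* and the *surplus vector* by
$$
\operatorname{size}=r+x(\mathcal F),
\qquad
b=w(C)+\sum_{u\notin C}z_uw(u)-t .
$$
Write $\operatorname{dev}$ for $\operatorname{dev}_T(x)$. Initially $\operatorname{size}\le k$, $b\ge0$ and $\operatorname{dev}=0$.

**Opening a point $v$** is allowed when $v$ lies in an active edge. We set $q_{r+1}=v$ and move all active edges containing $v$ into a new part $\mathcal D_{r+1}$. Both size and dev increase by $s_v$. If $C'$ is the new value of $C$, then $z_u$ is unchanged for $u\notin C'$. Hence $b$ increases by
$$
\sum_{u\in C'\setminus C}s_uw(u)\ \ge\ 0,\tag{3}
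$$
where the values $s_u$ are those before the operation.

**Discarding an active edge $e$** moves it to $\mathcal R$. The size decreases by $x_e$, dev increases by $x_e$, and $b$ decreases by $x_ew(e\setminus C)$.

Each operation removes at least one edge from $\mathcal F$. So there are at most $|\mathcal E|$ operations in total.

### 4.2 Phase 1: creating surplus

For $i=0,\dots,c$ in turn, do the following. Set $\sigma=0$. While $\sigma<\Lambda$ and some active edge $e$ has $w_i(e\setminus C)>0$:

1. choose an active edge $f$ maximizing $w_i(f\setminus C)$;
2. choose $v\in f$ minimizing $s_v$;
3. add $s_v$ to $\sigma$ and open $v$.

At the end of the phase, define
$$
W_i=\max_{e\in\mathcal F}w_i(e\setminus C),
$$
with $W_i=0$ if $\mathcal F$ is empty. These numbers stay fixed from now on. Since $\mathcal F$ only shrinks and $C$ only grows, at all later times
$$
w_i(e\setminus C)\le W_i\qquad\text{for every active edge }e.\tag{4}
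$$

**Claim 8.** After Phase 1,
$$\operatorname{size}\le k+(\Lambda+1)h,\qquad \operatorname{dev}\le(\Lambda+1)h,\qquad b_i\ge\Lambda W_i\quad\text{for all } i.$$

*Proof.* Each of the $h$ loops ends with $\sigma\le\Lambda+1$. This gives the first two bounds.

By (3), no coordinate of $b$ decreases in this phase, which settles the case $W_i=0$. If $W_i>0$, then loop $i$ ended with $\sigma\ge\Lambda$. Every edge $f$ chosen in that loop had $w_i(f\setminus C)\ge W_i$ at the time, since the maximum never increases. By (3) and the choice of $v$, the corresponding opening increased $b_i$ by at least $s_vw_i(f\setminus C)\ge s_vW_i$. Summing over the loop gives $b_i\ge\Lambda W_i$. ∎

### 4.3 Phase 2: prices and moves

Let $I=\{i:W_i>0\}$. By (4), the coordinates $b_i$ with $i\notin I$ never change again. We will maintain $b_i>0$ for all $i\in I$.

Define the barrier and the potential by
$$
\Pi(b)=\sum_{i\in I}\frac{\Lambda^2W_i}{b_i},
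\qquad
\Phi=\operatorname{size}+\Pi(b).
$$
The *price* of coordinate $i$ is $\mu_i=\Lambda^2W_i/b_i^2$ for $i\in I$, and $\mu_i=0$ otherwise. The *value* of a set $Y\subseteq V$ is
$$
p(Y)=\mu\cdot w(Y\setminus C).
$$
This is a nonnegative additive set function. Prices and values are recomputed after every move.

Call a point $v\in V$ *crossing* if it lies in active edges $f,g$ with $p(f\cup g)\ge1.35$. Points of $C$ may be crossing.

Phase 2 repeatedly performs the first applicable move in the following list, and stops when none applies.

- **Light move.** If an active edge $e$ has $p(e)<0.9$, discard it.
- **Heavy move.** If an active edge $f$ has $p(f)>1.1$, open a point $v\in f$ minimizing $s_v$.
- **Crossing move.** If there is a crossing point, choose one, $v$, that minimizes $s_v$ among all crossing points. Choose active edges $f,g\ni v$ such that $Y=f\cup g$ has $p(Y)\ge1.35$. Let $\mathcal N$ be the family of active edges that contain a non-crossing point of $Y$ but do not contain $v$. Open $v$, and then discard every edge of $\mathcal N$.

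In the analysis of a move, unprimed quantities refer to the state before it. The next claim says that prices predict the change in the barrier accurately.

**Claim 9.** Suppose $b_i>0$ for all $i\in I$. Let $G,H\in\mathbb R^h_{\ge0}$ satisfy
$$
G_i,H_i\le5W_i\quad\text{for all }i,
\qquad \mu\cdot G\le5,\qquad\mu\cdot H\le5.\tag{5}
$$
If $b'\ge b+G-H$, then $b'_i>0$ for all $i\in I$, and
$$
\Pi(b)-\Pi(b')\ge0.99\,\mu\cdot G-1.02\,\mu\cdot H .
$$

*Proof.* Let $i\in I$ and $a\in\{G,H\}$. We have $a_i\le5W_i$ and $a_i\le5/\mu_i$. Multiplying these bounds gives
$$
a_i^2\le\frac{25W_i}{\mu_i}=\frac{25\,b_i^2}{\Lambda^2}=\Big(\frac{b_i}{100}\Big)^2 .
$$
So $\tilde b=b+G-H$ satisfies $0.99\,b_i\le\tilde b_i\le1.01\,b_i$. In particular $b_i'>0$. Since $\Pi$ is nonincreasing in each coordinate,
$$
\Pi(b)-\Pi(b')\ \ge\ \Pi(b)-\Pi(\tilde b)
=\sum_{i\in I}\mu_i(G_i-H_i)\frac{b_i}{\tilde b_i}
\ \ge\ \frac{\mu\cdot G}{1.01}-\frac{\mu\cdot H}{0.99}.
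$$
The claim follows. ∎

**Claim 10.** Every move keeps $b_i>0$ for all $i\in I$. A move that increases dev by $\Delta$ decreases $\Phi$ by at least $\Delta/50$.

*Proof.* Let $s=s_v$ if the move opens $v$, and $s=0$ otherwise. Let $m$ be the total $x$-value of the edges it discards. The size changes by $s-m$, and $\Delta=s+m$.

For each move we give nonnegative vectors $G,H$ that satisfy (5) and such that the new surplus is at least $b+G-H$. Put $\gamma=\mu\cdot G$ and $\ell=\mu\cdot H$. Claim 9 then gives positivity of the new surplus on $I$, and
$$
\Phi-\Phi'\ \ge\ m-s+0.99\gamma-1.02\ell.\tag{6}
$$
It remains to show that the right side is at least $0.02(s+m)$.

*Light move.* Here $s=0$ and $m=x_e\le1$. Take $G=0$ and $H=x_ew(e\setminus C)$. Then $\ell\le0.9m$, and (5) follows from this and (4). The right side of (6) is at least $0.082m$.

*Heavy move.* Here $m=0$. By (3) and the choice of $v$, the surplus increases by at least $s\,w(f\setminus C)$. Take $H=0$ and
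$$G=\frac{1.1}{p(f)}\,s\,w(f\setminus C)\ \le\ s\,w(f\setminus C).$$
Then $G_i\le W_i$ and $\gamma=1.1s$, so (5) holds. The right side of (6) equals $0.089s$.

*Crossing move.* No light or heavy move applies, so every active edge has value in $[0.9,1.1]$. In particular $p(Y)\le2.2$. After $v$ is opened, $C'$ contains $C\cup Y$. So the new surplus is at least $b+G-H$, where
$$
G=\sum_{u\in Y\setminus C}s_uw(u),
\qquad
H=\sum_{e\in\mathcal N}x_e\,w\big(e\setminus(C\cup Y)\big).
$$
For these vectors,
$$\gamma=\sum_{u\in Y}s_u\,p(\{u\}),\qquad \ell=\sum_{e\in\mathcal N}x_e\,p(e\setminus Y).$$

First we bound the loss. Let $e\in\mathcal N$. It contains a non-crossing point $u\in Y$, say $u\in f$. Hence $p(e\cup f)<1.35$, and
$$
p(e\setminus Y)\le p(e\cup f)-p(f)<0.45 .
$$
Consequently $p(e\cap Y)>0.45$ for every $e\in\mathcal N$, and
$$
\ell\le0.45\,m.\tag{7}
$$

Next we verify (5). Since $z_u\le1$ for all $u$,
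$$
0.45\,m\le\sum_{e\in\mathcal N}x_e\,p(e\cap Y)\le\sum_{u\in Y}z_u\,p(\{u\})\le2.2 .
$$
Thus $m\le5$. Now (4) and (7) give $H_i\le5W_i$ and $\ell\le2.25$. Also $G_i\le2W_i$ and $\gamma\le2.2$. So (5) holds.

Now we bound the gain. Every $u\in Y$ satisfies
$$
s_u+x(\delta(u)\cap\mathcal N)\ge s.\tag{8}
$$
Indeed, if $u$ is crossing, then $s_u\ge s$ by the choice of $v$. If $u$ is not crossing, then every active edge through $u$ either contains $v$ or belongs to $\mathcal N$. Hence $z_u\le z_v+x(\delta(u)\cap\mathcal N)$, which is (8).

Multiply (8) by $p(\{u\})$ and sum over $u\in Y$:
$$
\gamma+\sum_{e\in\mathcal N}x_e\,p(e\cap Y)\ge s\,p(Y)\ge1.35\,s .
$$
The sum on the left equals $\sum_{e\in\mathcal N}x_ep(e)-\ell$, which is at most $1.1m-\ell$. Therefore
$$
\gamma-\ell\ge1.35\,s-1.1\,m.\tag{9}
$$

Put $E=m-s+\gamma-\ell$. By (9), $E\ge0.35s-0.1m$. By (7) and $\gamma\ge0$, also $E\ge0.55m-s$. Averaging these bounds with weights $4/5$ and $1/5$ gives
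$$
E\ge0.08\,s+0.03\,m .
$$
Using (7) once more, the right side of (6) is
$$
0.99E+0.01(m-s)-0.03\ell\ \ge\ 0.0692\,s+0.0262\,m\ \ge\ 0.02(s+m).
$$
This proves the claim. ∎

### 4.4 Proof of Lemma 7

There are at most $|\mathcal E|$ operations. All numbers used are computed directly from $x,w,t$, the $W_i$ and the current template, so they have polynomial encoding length. Both phases therefore run in polynomial time. At the end, $b\ge0$.

**The final template is clean.** At the end, every active edge has value at least $0.9$, and no point is crossing. So whenever active edges $e$ and $f$ intersect,
$$
p(f\setminus e)=p(e\cup f)-p(e)<0.45 .
$$
Suppose an active edge $f$ intersects active edges $e$ and $g$. Then
$$p(f\setminus e)+p(f\setminus g)<0.9\le p(f).$$
Hence $e\cap f\cap g\neq\emptyset$, which proves transitivity.

**Case 1: the final size is at most $k-h$.** Consider the residual instance for $(C,r)$. Keep the coordinates of $x$ on $\mathcal F$ and set the others to zero. Since $b\ge0$, this vector and $z$ form a feasible solution of (1) for the residual instance. Its value is $x(\mathcal F)\le(k-r)-h$. Lemma 5 gives a star solution of the residual instance. Adding $q_1,\dots,q_r$ gives one of the original instance.

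**Case 2: the final size exceeds $k-h$.** Then $\Phi>k-h$ at the end. At the start of Phase 2, Claim 8 gives $\Pi(b)\le\Lambda h$, and so $\Phi\le k+(2\Lambda+1)h$. Thus $\Phi$ decreased by at most $2(\Lambda+1)h$ during Phase 2. By Claims 8 and 10,
$$
\operatorname{dev}_T(x)\le(\Lambda+1)h+100(\Lambda+1)h=K .
$$
We return the final template. ∎

## 5. Proof of Theorem 4

We use the following standard consequence of the ellipsoid method [8, Theorem 6.4.9].

> **Ellipsoid theorem.** Suppose a polyhedron $P\subseteq\mathbb R^D$ can be described by linear inequalities, each of encoding length at most a given bound $\varphi$. Suppose an oracle, given a rational point, either confirms that it lies in $P$ or returns an inequality that is valid for $P$ and violated by the point. Then a deterministic algorithm finds a point of $P$, or concludes that $P$ is empty, in oracle-polynomial time in $D$ and $\varphi$.

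**Lemma 11.** Within the time bound of Theorem 4, one can either find a star solution or correctly report that no disjoint cover exists.

*Proof.* Let $P\subseteq P_0$ be the convex hull of the incidence vectors of disjoint covers. As a 0/1 polytope, it can be described by inequalities of polynomial encoding length. Given a rational point $x$, run the following procedure.

1. If $x\notin P_0$, return a violated inequality of $P_0$.
2. Apply Lemma 7. If it finds a star solution, stop. Otherwise it gives a clean template $T$ with $\operatorname{dev}_T(x)\le K$.
3. Apply Lemma 6 to $T$ and $K$. If it finds a star solution, stop. Otherwise return the inequality $\operatorname{dev}_T(\cdot)\ge K+1$.

The inequality in step 3 is valid for $P$ because $\operatorname{dev}_T$ is affine. It is violated by $x$ and has polynomial encoding length. So every call either finds a star solution or correctly separates $x$ from $P$.

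Run the ellipsoid algorithm with this procedure as its oracle, and stop as soon as a star solution appears. Until then, every oracle answer is correct. If the algorithm declares $P$ empty, there is no disjoint cover. If it outputs a point of $P$, call the procedure on that point. No separating inequality exists, so this call finds a star solution.

There are polynomially many calls and $K=O(h)$, which gives the time bound. ∎

*Proof of Theorem 4.* For every $S_0\subseteq V$ with $|S_0|\le\min\{h,k\}$, form the residual instance for $(N(S_0),|S_0|)$. Its budget is $k'=k-|S_0|$. If its LP (1) has value at most $k'-h$, apply Lemma 5. Otherwise apply Lemma 11. If some call returns a star solution, output its union with $S_0$. If none does, report that there is no cover.

Suppose a cover $O$ exists. We show that some call succeeds. Take a maximal matching in the graph on $O$ in which two members are adjacent when they intersect. Let $j$ be the minimum of $h$ and the size of this matching. Select $j$ matched pairs, and let $S_0$ contain one common point of each pair. Then $|S_0|\le j$, and $N(S_0)$ contains all $2j$ selected edges.

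The remaining edges of $O$ form a cover $O'$ of the residual instance, with
$$
|O'|\le k-2j\le k'-j .
$$
If $j=h$, the residual LP has value at most $k'-h$, so Lemma 5 succeeds. If $j<h$, maximality of the matching makes $O'$ a disjoint cover, so whichever of Lemmas 5 and 11 is applied succeeds. ∎

## 6. Proofs of Theorems 1 and 2

The optimal radius is zero or one of the $O(n^2)$ pairwise distances. We try these values $\rho$ in increasing order and stop at the first success. It suffices to show that we succeed at the optimal $\rho$, and that any success has radius at most $2\rho$ for centers or $3\rho$ for suppliers.

For a given $\rho$, let $\mathcal E$ consist of the nonempty sets $\{v\in V:d(u,v)\le\rho\}$, where $u$ ranges over the allowed centers. For $i\ge1$, let $w_i$ be the indicator of $V_i$, with target $t_i$. For now set $w_0=0$ and $t_0=0$. A solution of radius $\rho$ gives a cover. So at the optimal $\rho$, Theorem 4 returns a star solution $S$.

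**Centers.** By the triangle inequality, every point of $N(v)$ is within distance $2\rho$ of $v$. Thus $S$ is a solution of radius $2\rho$. This proves Theorem 1. ∎

**Suppliers.** For each $v\in S$ with $N(v)\ne\emptyset$, open a facility within distance $\rho$ of $v$. Every point of $N(v)$ is within distance $3\rho$ of that facility.

**Lotteries.** Let $\mathcal S$ be the family of all star solutions of the instance above. By the two preceding paragraphs, it suffices to find a distribution on $\mathcal S$ with $\Pr[v\in N(S)]\ge\pi_v$ for every $v$. For $\mathcal S'\subseteq\mathcal S$, define
$$
Z(\mathcal S')=\big\{y\in\mathbb R^V_{\ge0}:\ y(N(S))\le\pi\cdot y-1\ \text{ for all }S\in\mathcal S'\big\}.
$$

Run the ellipsoid algorithm on $Z(\mathcal S)$ with the following oracle. If the query $y$ has a negative coordinate, return the corresponding nonnegativity constraint. Otherwise apply Theorem 4 with $w_0=y$ and $t_0=\pi\cdot y$. A returned star solution gives a constraint of $Z(\mathcal S)$ that $y$ violates. If Theorem 4 reports that there is no cover, reject $\rho$.

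Suppose a feasible lottery of radius $\rho$ exists. For every $y\ge0$, it covers expected $y$-weight at least $\pi\cdot y$, so some solution in its support covers at least this weight. Hence the oracle never rejects, and it separates every rational query. The ellipsoid algorithm therefore declares $Z(\mathcal S)$ empty, after polynomially many queries of polynomial encoding length.

Let $\mathcal S'$ consist of the star solutions produced during this run. All the oracle's answers are also correct for $Z(\mathcal S')$, so $Z(\mathcal S')$ is empty too.

We claim that some distribution on $\mathcal S'$ meets the demands. Otherwise the polytope $\operatorname{conv}\{\mathbf 1_{N(S)}:S\in\mathcal S'\}$ is disjoint from $\pi+\mathbb R^V_{\ge0}$. Strict separation then gives $y\ge0$ with $y(N(S))<\pi\cdot y$ for all $S\in\mathcal S'$. A large multiple of $y$ lies in $Z(\mathcal S')$, a contradiction.

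We find the distribution by solving a linear program with one variable for each member of $\mathcal S'$, and reject $\rho$ if that program is infeasible. This proves Theorem 2. ∎

## 7. Proof of Proposition 3

We use a multidimensional form of the subset-sum embedding in [3]. A related ETH lower bound, for $\omega(\log n)$ colors, appears in [2].

By ETH and the sparsification lemma [12], there is $\eta>0$ such that 3-SAT cannot be decided in time $O(2^{\eta\nu})$, where $\nu$ is the number of variables plus the number of clauses. The textbook reduction to Subset Sum [7, §34.5.5] produces $2\nu$ numbers and a positive target, each with at most $\nu$ decimal digits. No carries occur when any subset of the numbers is added.

Put $g=\lfloor c/2\rfloor$ and $M=10^{\lceil\nu/g\rceil}$. Cut the digit positions into $g$ blocks of length at most $\lceil\nu/g\rceil$. Each number becomes a vector $a\in\{0,\dots,M-1\}^g$, and the target becomes a vector $\tau$ in the same range. Since there are no carries, the formula is satisfiable exactly when some subset of these vectors sums to $\tau$.

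For each $k\in\{1,\dots,2\nu\}$, build the following instance on the line.

- Each vector $a$ gets a *site*, which is an interval of length 1. Distinct sites are more than $\alpha$ apart.
- For each $j\le g$, the site of $a$ contains $a_j$ points of color $2j-1$ and $M-a_j$ points of color $2j$.
- The requirements of these two colors are $\tau_j$ and $kM-\tau_j$.

If $c$ is odd, the last color has requirement 0. Skip $k$ if some requirement exceeds the size of its class.

If $k$ of the vectors sum to $\tau$, then one center in each of their sites gives radius at most 1.

Conversely, a solution of radius at most $\alpha$ reaches at most $k$ sites. It must cover at least $kM$ points of colors $2j-1$ and $2j$ together. So it covers exactly $k$ sites completely, and both requirements hold with equality. The vectors of those sites sum to $\tau$.

An $\alpha$-approximation therefore decides satisfiability. Each instance has $n=2\nu gM$ points, and $c\le3g$. If the approximation ran in time $O(n^{\varepsilon c})$, the total time, including the construction, would be
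$$
\mathrm{poly}(\nu)\,\big(10^{3\varepsilon\nu}+10^{\nu/g}\big).
$$
This is $O(2^{\eta\nu})$ when $\varepsilon$ is small enough and $c$ is large enough, both in terms of $\eta$ alone. This contradicts ETH. ∎
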